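\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem*{TheoremA*}{Theorem~A}
\newtheorem*{TheoremB*}{Theorem~B}
\newtheorem*{TheoremC*}{Theorem~C}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Cc}{C_{\mathrm c}^\infty}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\Mod}{\mathcal{M}\mathrm{od}}
\newcommand{\cBorn}{\mathrm{c}\mathcal{B}\mathrm{orn}}
\newcommand{\GrpdMrt}{\mathcal{G}\mathrm{rpd}\mathcal{M}\mathrm{rt}}
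\newcommand{\AlgMrt}{\mathcal{A}\mathrm{lg}\mathcal{M}\mathrm{rt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\textdef}[1]{\textbf{#1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Tannaka duality for bornological groupoid convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aretz and Blohmann have shown that bornological convolution is a symmetric monoidal 2-functor from differentiable stacks to the Morita 2-category of complete bornological algebras. We show that this functor becomes an embedding when the comonoid structure given by the diagonal is retained, and we determine the bimodules in its image. Over the real numbers, the maps of stacks are exactly the monoidal bimodules that satisfy a positivity condition. Two Lie groupoids are Morita equivalent if and only if their categories of smooth real convolution modules are equivalent as tensor categories. The groupoids need not be proper or \'etale. We also determine for which groupoids positivity and reality can be dropped.
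\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Lie groupoid $G$ presents a differentiable stack, and the convolution algebra $A(G)=\Cc(G_1)$ stands in for the functions on that stack. Aretz and Blohmann \cite[Theorem~A]{AB} have made this functorial. After bornological completion, $G\mapsto A(G)$ and $P\mapsto M(P)=\Cc(P)$ define a symmetric monoidal 2-functor
\[
 \GrpdMrt\longrightarrow\AlgMrt
\]
from Lie groupoids and right principal bibundles to complete bornological algebras and bimodules. Thus Morita equivalence of groupoids implies Morita equivalence of algebras. The way back from algebra to geometry meets two obstacles.

1.~The functor identifies different stacks. The group $\mathbb Z_2$ and the manifold with two points have isomorphic convolution algebras \cite[Section~7.1]{AB}.

2.~The functor is far from full. There is one map from the point to itself, but every complete bornological vector space is a bimodule over the ground field.

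The remedy lies in a structure that the functor already provides. The diagonal of $G$ makes $A(G)$ a cocommutative comonoid in $\AlgMrt$. Equivalently, it makes the category $\Mod(G)$ of smooth $A(G)$-modules symmetric monoidal. We call a morphism of these comonoids a \emph{tensor bimodule}. Every tensor bimodule $B$ from $G$ to $H$ carries a commutative product and an integral $I\colon B\to\Cc(G_0)$. For $B=M(P)$ these are the pointwise product and fiber integration. A real tensor bimodule is \emph{positive} if $I(b^2)\geq0$ for all $b\in B$. Our main theorem strengthens functoriality to a duality.

\begin{TheoremA*}[Theorem~\ref{thm:A}]
For all Lie groupoids $G$ and $H$, real convolution is an equivalence of categories
\[
 \GrpdMrt(G,H)\xrightarrow{\ \simeq\ }\{\text{positive tensor bimodules from $G$ to $H$}\}.
\]
Hence the 2-category of differentiable stacks is equivalent to the 2-category of real convolution comonoids and positive tensor bimodules.
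\end{TheoremA*}

Positivity is not needed to recover the stack.

\begin{TheoremB*}[Theorem~\ref{thm:B}]
Two Lie groupoids are Morita equivalent if and only if there is an invertible real tensor bimodule between them.
\end{TheoremB*}

The analogy with algebraic stacks suggests that every tensor bimodule should come from a bibundle. This is false over both fields, and we find the exact range in which it holds.

\begin{TheoremC*}[Theorem~\ref{thm:C}]
Let $H$ be a Lie groupoid. All real tensor bimodules to $H$ come from bibundles if and only if no isotropy group of $H$ has an element of order two. All complex tensor bimodules to $H$ come from bibundles if and only if the isotropy groups of $H$ are discrete.
\end{TheoremC*}

The difficulty in all three theorems is analytic. Formally, $B$ is the algebra of functions on a principal $H$-bundle. But a commutative complete bornological algebra can fail to have any character, so this bundle might have no points. If it has points, they might not vary smoothly over $G_0$, and over $\C$ this really happens.

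\subsection{Content}

Section~\ref{sec:tensor} recalls the convolution functor and defines tensor bimodules. In Section~\ref{sec:algebra} we set up their calculus and reduce the problem to the existence of local sections. Section~\ref{sec:main} states and proves the main theorems. Points are produced by a Nash--Moser iteration, and smooth sections by an estimate of divided differences. Section~\ref{sec:examples} contains the counterexamples needed for Theorem~C and some applications.

\subsection{Related Work}

We build on \cite{AB}, where the tensor product of convolution modules also appears, and on Meyer's theory of smooth modules \cite{Me04,Me07}.

The closest earlier result concerns \'etale groupoids. Mr\v{c}un \cite{Mr} recovers an \'etale groupoid from its Hopf algebroid. Kali\v{s}nik and Mr\v{c}un \cite{KM} identify the \'etale bibundles with the principal bimodules that are locally grouplike, a hypothesis that provides the local sections. Kali\v{s}nik \cite{Ka} reconstructs action groupoids from a bialgebroid of distributions, and Trentinaglia \cite{Tr} proves a Tannaka theorem for proper Lie groupoids. In these reconstructions the base manifold is part of the data, which is not the case in Theorem~B. For groups, the classical reconstruction theorem is Tatsuuma's \cite{Ta}.

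Tannaka duality for algebraic stacks is due to Lurie \cite{Lu}, with later extensions in \cite{BH}, and Stefanich \cite{St} removed Lurie's tameness hypothesis. A complex analytic version is given in \cite{QT}. The formal argument of Section~\ref{sec:sections} is the standard one of this subject and goes back to the torsors in \cite{De}. We also adapt Moser's iteration \cite{Mo}, the Gelfand theory of bornological algebras \cite{Wa}, and Milnor patching \cite[\S2]{Mi}.

\subsubsection*{Prerequisites, notation}
Manifolds, including spaces of arrows, are Hausdorff and second countable. Differentiable stacks are the stacks presented by such groupoids, and they form a 2-category equivalent to $\GrpdMrt$ \cite[Theorem~2.18]{Bl}. The ground field $\K$ is $\R$ or $\C$. The symbol $\otimes$ denotes the complete bornological tensor product. We write $\calO_X=\Cc(X)$, and $\otimes_X$ for the tensor product over $\calO_X$.

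\section{Tensor categories of convolution modules}
\label{sec:tensor}

\subsection{Bounded sets and quotients}

We work in the category $\cBorn$ of complete convex bornological vector spaces. The \textdef{hull} of a bounded set $T$ is the bounded completant disk
\[
 \hull T=\Bigl\{\sum_{i=1}^\infty\mu_iv_i \Bigm| v_i\in T,\ \sum_i|\mu_i|\leq1\Bigr\}.
\]
A bounded linear map is a \textdef{quotient map} if every bounded subset of its target is the image of a bounded set. We use the following facts \cite[Chapter~1]{Me07}. The quotient maps are the cokernels, so absolute and relative tensor products preserve them. Every bounded subset of $V\otimes W$ lies in $\hull{S\otimes T}$ for some bounded sets $S$ and $T$. There is a natural isomorphism $\calO_X\otimes\calO_Y\cong\calO_{X\times Y}$. We also use that every nonzero algebra homomorphism $\calO_X\to\K$ is the evaluation at a point.

\subsection{The convolution functor}

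Every Lie groupoid $H$ is equipped with a smooth positive left Haar system $\lambda^y$ on the fibers $t^{-1}(y)$. The product of $A(H)$ is
\[
 (a*a')(h')=\int a(h)\,a'(h^{-1}h')\,\di\lambda^{t(h')}(h),
\]
and the same formula defines the actions on the test functions of a bibundle. We put $\check a(h)=a(h^{-1})$. A left module $V$ over an algebra $A$ is \textdef{smooth} if $A\otimes_AV\to V$ is an isomorphism. The bundle maps of a $G$-$H$ bibundle $P$ are denoted by $l\colon P\to G_0$ and $r\colon P\to H_0$. All bibundles are right principal.

\begin{Theorem}[{\cite[Theorem~A]{AB}}]
\label{thm:AB}
The bimodules $M(P)$, including $A(H)$ itself, are smooth on both sides. The maps
\begin{equation}
\label{eq:constraint}
\begin{gathered}
 M(P)\otimes_{A(H)}M(Q)\longrightarrow M(P\circ_HQ),\\
 m\otimes n\longmapsto\Bigl([p,q]\mapsto\int m(ph)\,n(h^{-1}q)\,\di\lambda^{r(p)}(h)\Bigr)
\end{gathered}
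\end{equation}
are isomorphisms. They make convolution a symmetric monoidal 2-functor $\GrpdMrt\to\AlgMrt$.
\end{Theorem}

We draw some consequences, writing $A=A(H)$. The diagonal of $H$ gives the category $\Mod(H)$ of smooth left $A$-modules a symmetric monoidal product $\bullet$ with unit $\calO_{H_0}$. Every bibundle gives a symmetric monoidal functor
\[
 P^*=M(P)\otimes_A(-)\colon\Mod(H)\longrightarrow\Mod(G),
\]
and isomorphisms of bibundles give monoidal isomorphisms. For a manifold $X$, the product on $\Mod(X)$ is $\otimes_X$. Every bounded subset of a smooth $\calO_X$-module is fixed pointwise by some test function, so $C^\infty(X)$ acts boundedly on such a module.

The atlas $H_0\to H$ induces the forgetful functor $\Mod(H)\to\Mod(H_0)$. Hence $V\bullet W$ has the underlying space $V\otimes_{H_0}W$. A point $y\in H_0$ induces the \textdef{fiber functor} $\omega_y$, with bibundle $t^{-1}(y)$. The bimodule of the $n$-fold diagonal is
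\[
 A^{\bullet n}=\Cc\bigl(\{(h_1,\dots,h_n)\mid t(h_1)=\dots=t(h_n)\}\bigr),
\]
on which $H$ acts by simultaneous left translation.

The two maps $t,s\colon H_1\to H_0\to H$ are canonically isomorphic. This gives a monoidal isomorphism $t^*V\cong s^*V$ of $\calO_{H_1}$-modules that satisfies the cocycle condition. We write it as
\begin{equation}
\label{eq:theta}
 \theta_V\colon A\otimes_{H_0}V\xrightarrow{\ \cong\ }A\bullet V,
\end{equation}
where on the left $\calO_{H_0}$ acts on $A$ through $s$. For $V=A$ it is given by $\theta(c\otimes a)(h,h')=c(h)\,a(h^{-1}h')$. This formula shows two things for $V=A$, and they follow for all $V$ by naturality, since $V$ is a quotient of $A\otimes V$. First, $\theta_V$ is $A$-linear when $A$ acts on the left side through the first factor only. Second, the module structure of $V$ is recovered from $\theta_V$ by
\begin{equation}
\label{eq:action}
 a\cdot v=(t_*\otimes\id)\,\theta_V(a\otimes v),
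\end{equation}
where $t_*\colon A\to\calO_{H_0}$ is fiber integration.

\subsection{Tensor bimodules}

\begin{Definition}
A \textdef{tensor bimodule} from $G$ to $H$ is a smooth $A(G)$-$A(H)$-bimodule $B$ together with the structure of a strong symmetric monoidal functor on
\[
 F=B\otimes_{A(H)}(-)\colon\Mod(H)\longrightarrow\Mod(G).
\]
A morphism of tensor bimodules is a bimodule map that induces a monoidal transformation. A tensor bimodule is \textdef{geometric} if it is isomorphic to $M(P)$ for some bibundle $P$.
\end{Definition}

For every $V\in\Mod(H)$, the maps $A\to V$, $a\mapsto a\cdot v$, are jointly epimorphic. It follows that natural transformations between functors of this kind, in one or several variables, are the same as bimodule maps. So tensor bimodules are precisely the morphisms of cocommutative comonoids in $\AlgMrt$. The functor $F$ preserves quotient maps. Both $F$ and its monoidal structure commute with tensoring by objects of $\cBorn$. Real tensor bimodules can be complexified.

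\section{The function algebra of a tensor bimodule}
\label{sec:algebra}

From now on $B$ is a tensor bimodule from $G$ to $H$ with functor $F$, and $X=G_0$, $A=A(H)$.

\subsection{Operations}

We have $B=F(A)$ and $B\otimes_X\dots\otimes_XB=F(A^{\bullet n})$. Every bounded linear map between the function spaces $A^{\bullet n}$ that commutes with left translations is therefore transferred to $B$, as is every identity between such maps. Parameters in a bornological vector space are allowed. The transferred maps are $C^\infty(X)$-linear. We need the following ones.

\begin{itemize}
\item[(a)] Restriction to the diagonal gives a commutative associative product $B\otimes_XB\to B$.
\item[(b)] The quotient map $t_*$ gives a surjection $I\colon B\to\calO_X$, the \textdef{integral}.
\item[(c)] Multiplication by $f(s(h))$, for $f\in C^\infty(H_0)$, gives an action $b\mapsto b\cdot f$. Multiplication by $\Phi(h^{-1}h')$, for $\Phi\in C^\infty(H_1)$, gives an action of $C^\infty(H_1)$ on $B\otimes_XB$.
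\item[(d)] The map $c\otimes a\mapsto c(h)\,a(h^{-1}h')$ gives a quotient map $\kappa\colon B\otimes A\to B\otimes_XB$, by \eqref{eq:theta}.
\item[(e)] A compactly supported section of the Lie algebroid defines a complete left invariant vector field $\xi$ on $H_1$, tangent to the $t$-fibers. It gives a derivation of $B$ with $\xi(b\cdot a)=b\cdot\xi a$.
\end{itemize}
For $a\in A$ and $b,c\in B$, the following identities hold because they hold for $B=A$:
\begin{align}
 c\,(b\cdot a)&=(\id\otimes I)\bigl(\kappa(c\otimes\check a)\,(1\otimes b)\bigr),\label{eq:kernel}\\
 (b\cdot a)\,c&=(I\otimes\id)\bigl(a\,(b\otimes c)\bigr),\label{eq:unit}\\
 \Phi\,\kappa(b\otimes a)&=\kappa(b\otimes\Phi a).\label{eq:Phi}
\end{align}

\begin{Example}
\label{ex:geometric}
For $B=M(P)$, Formula~\eqref{eq:constraint} shows that the product is the pointwise product. The integral is integration over the fibers of $l$, with the measure transported from $\lambda^{r(p)}$ by $g\mapsto pg$. Moreover,
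\begin{equation}
\label{eq:division}
 \kappa(b\otimes a)(p,pg)=b(p)\,a(g).
\end{equation}
\end{Example}

\begin{Definition}
A real tensor bimodule is \textdef{positive} if $I(b^2)\geq0$ for all $b\in B$.
\end{Definition}

Geometric bimodules are positive. Positivity can be tested on the \textdef{fibers} $B_x=\omega_x(B)$, $x\in X$, which are tensor bimodules from the point to $H$.

\subsection{Supports and derivatives}

Given vector fields $\xi_1,\dots,\xi_N$ as in (e), we write $\xi_J$ for their product along a word $J$.

\begin{Lemma}
\label{lem:bounded}
Let $T\subset B$ be bounded.
\begin{itemize}
\item[(i)] There are $\epsilon_J>0$ such that $\bigcup_J\epsilon_J\,\xi_JT$ is bounded.
\item[(ii)] There is a compact set $C\subset H_1$ such that $\Phi\,(b\otimes b')=0$ for all $b,b'\in T$ and all $\Phi$ that vanish near $C$.
\end{itemize}
\end{Lemma}
\begin{proof}
The action $B\otimes A\to B$ is a quotient map, so $T\subset\hull{T'\cdot S}$ for bounded sets $T'\subset B$ and $S\subset A$. Then $\xi_JT\subset\hull{T'\cdot\xi_JS}$. The sets $\xi_JS$ are countably many bounded subsets of one Fr\'echet space, so they can be rescaled to have bounded union. This proves (i). Statement (ii) follows from \eqref{eq:Phi}, since $\kappa$ is a quotient map.
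\end{proof}

For $b_*\in B$ and a compact set $C\subset H_1$, put
\[
 B_C=\{b\in B\mid I(b_*)\,b=b\text{ and }\Phi\,(b_*\otimes b)=0\text{ for all $\Phi$ that vanish near $C$}\}.
\]

\begin{Lemma}
\label{lem:support}
Every bounded subset of $B$ lies in $B_C$ for suitable $b_*$ and $C$. The space $B_C$ is an ideal and is stable under the derivations $\xi$. There are $u\in B$ and $f\in\calO_{H_0}$ such that $ub=b=b\cdot f$ for all $b\in B_C$.
\end{Lemma}
\begin{proof}
The first claim follows from the surjectivity of $I$ and Lemma~\ref{lem:bounded}(ii). The action of $\Phi$ commutes with multiplication by $1\otimes b'$, and $[\id\otimes\xi,\Phi]=\xi\Phi$. This gives the second claim. If $a\in A$ equals $1$ near $C$, then $u=b_*\cdot a$ satisfies $ub=I(b_*)b=b$ by \eqref{eq:unit}. If $f=1$ near $s(C)$, then $b_*\otimes(b-b\cdot f)=0$, and applying $I\otimes\id$ gives $b=b\cdot f$.
\end{proof}

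\subsection{Morphisms}

\begin{Proposition}
\label{prop:2cells}
Every morphism of tensor bimodules $\psi\colon M(P)\to M(P')$ is the pullback along a unique isomorphism of bibundles $P'\to P$.
\end{Proposition}
\begin{proof}
The map $\psi$ preserves products and integrals. Suppose that $\psi(b)(p')=0$ for some $p'\in P'$ and all $b$. Then $(\psi(b)\cdot a)(p')=0$ for all $a\in A$, so $\psi(b)$ vanishes on the whole $l$-fiber through $p'$. Hence $I(b)(l(p'))=0$ for all $b$, which is false.

So $b\mapsto\psi(b)(p')$ is the evaluation at a unique point $\phi(p')\in P$. The map $\phi$ is smooth because $b\circ\phi$ is smooth for all test functions $b$. It commutes with $l$ and $r$ because $\psi$ is linear over the functions on $G_0$ and $H_0$. The identity $\psi(b\cdot a)=\psi(b)\cdot a$ reads
\[
 \int\check a(g)\,\bigl(b(\phi(p')g)-b(\phi(p'g))\bigr)\,\di\lambda^{r(p')}(g)=0 .
\]
So $\phi$ is $H$-equivariant, and in the same way it is $G$-equivariant. An equivariant map of principal bibundles is an isomorphism.
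\end{proof}

\subsection{Sections}
\label{sec:sections}

\begin{Definition}
A \textdef{section} of $B$ over an open set $U\subset X$ is a bounded $C^\infty(X)$-linear algebra homomorphism $\chi\colon B\to C^\infty(U)$ such that $\chi(b_0)$ has no zeros for some $b_0\in B$.
\end{Definition}

\begin{Proposition}
\label{prop:trivial}
A section $\chi$ determines a smooth map $\phi\colon U\to H_0$ and a monoidal isomorphism $\calO_U\otimes_XF(V)\cong\phi^*V$. For $V=A$, this isomorphism identifies $\chi$ with the restriction to the unit section of $U\times_{H_0}H_1$.
\end{Proposition}
\begin{proof}
At each point of $U$, the map $f\mapsto\chi(b_0\cdot f)/\chi(b_0)$ is a nonzero homomorphism on $\calO_{H_0}$. So it equals $f\mapsto f\circ\phi$ for a smooth map $\phi$. Regard $\calO_U$ as a $B$-module through $\chi$. The natural map $\calO_U\otimes_BB\to\calO_U$ is an isomorphism, with inverse $f\mapsto f/\chi(b_0)\otimes b_0$.

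Applying $F$ to \eqref{eq:theta} gives an isomorphism $B\otimes_{H_0}V\cong B\otimes_XF(V)$. Since $\theta$ is $\calO_{H_1}$-linear and monoidal, this isomorphism is $B$-linear and compatible with the products in $V$. Applying $\calO_U\otimes_B(-)$ gives the monoidal isomorphism $\phi^*V\cong\calO_U\otimes_XF(V)$. The last claim holds because $\theta_A$ identifies the restriction to the units with the restriction to the diagonal.
\end{proof}

\begin{Proposition}
\label{prop:descent}
If $B$ has a section near every point of $X$, then $B$ is geometric.
\end{Proposition}
\begin{proof}
Let $F_0$ be the composite of $F$ with the forgetful functor to $\Mod(X)$. By Proposition~\ref{prop:trivial}, there is a locally finite open cover $\{U_i\}$ such that $F_0$ comes from a principal $H$-bundle over each $U_i$. By Proposition~\ref{prop:2cells}, the transition maps are isomorphisms of bundles and satisfy the cocycle condition. So the bundles glue to a principal $H$-bundle $P\to X$. A partition of unity shows that $\calO_X$ is the coequalizer of $\bigoplus\calO_{U_i\cap U_j}\rightrightarrows\bigoplus\calO_{U_i}$. Hence the local isomorphisms glue to a monoidal isomorphism $F_0\cong P^*$.

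The isomorphism \eqref{eq:theta} for the groupoid $G$ gives a monoidal isomorphism $s^*F_0\cong t^*F_0$ over $G_1$ that satisfies the cocycle condition. By Proposition~\ref{prop:2cells} again, it comes from a smooth action of $G$ on $P$ that commutes with $H$. By construction, $F_0\cong P^*$ intertwines the maps $\theta$ of the two sides. By \eqref{eq:action}, it is $A(G)$-linear.
\end{proof}

\section{Tannaka duality for Lie groupoids}
\label{sec:main}

\subsection{The main theorems}

A \textdef{character} of $B$ is a nonzero $\K$-algebra homomorphism $B\to\C$.

\begin{Theorem}
\label{thm:A}
For a real tensor bimodule $B$, the following are equivalent:
\begin{itemize}
\item[(i)] $B$ is geometric.
\item[(ii)] $B$ is positive.
\item[(iii)] All characters of $B$ are real.
\end{itemize}
Consequently, $P\mapsto M(P)$ is an equivalence from $\GrpdMrt(G,H)$ to the category of positive tensor bimodules from $G$ to $H$.
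\end{Theorem}

\begin{Theorem}
\label{thm:B}
There is an invertible real tensor bimodule from $G$ to $H$ if and only if $G$ and $H$ are Morita equivalent.
\end{Theorem}

\begin{Theorem}
\label{thm:C}
Let $H$ be a Lie groupoid.
\begin{itemize}
\item[(i)] All real tensor bimodules to $H$ are geometric if and only if no isotropy group of $H$ has an element of order two.
\item[(ii)] All complex tensor bimodules to $H$ are geometric if and only if all isotropy groups of $H$ are discrete.
\item[(iii)] Every complex tensor bimodule from a Lie group to $H$ is geometric.
\end{itemize}
\end{Theorem}

We first show that small elements of $B$ are quasi-invertible. Gelfand theory then yields characters in every fiber. Finally we select characters that depend smoothly on the base point and apply Proposition~\ref{prop:descent}.

\subsection{Proof of quasi-invertibility}

\begin{Proposition}
\label{prop:Q}
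For every bounded set $T\subset B$ there are $\epsilon>0$ and a bounded set $D\subset B$ with the following property: for every $e\in\epsilon T$ there is a $z\in D$ with $z-ez=e$.
\end{Proposition}

The equation says that $1+z$ is the inverse of $1-e$. We have no submultiplicative norm on $B$, so the geometric series is not available. We use Newton's method with smoothing. The number of derivatives lost in each step is unbounded, but it can be made to grow arbitrarily slowly.

\begin{proof}
\emph{Step 1: Smoothing operators.} We may assume that $T$ is a disk contained in $B_C$. Let $C^\rho$ be the closed $\rho$-neighborhood of $C$ for a complete Riemannian metric on $H_1$. Choose $u$ and $f$ for $B_{C^1}$ as in Lemma~\ref{lem:support}. Choose vector fields $\xi_1,\dots,\xi_N$ as in (e) whose sections span the Lie algebroid over $\supp f$. Let $\alpha^i_\tau$ be the pullback along the flow of $\xi_i$.

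For $m\geq1$, choose $\psi_m\in\Cc((-1,1))$ with integral $1$ and with vanishing moments of orders $1,\dots,m-1$. For $\Lambda\geq1$ put
\[
 S=S^1\cdots S^N,\qquad S^i=\int\psi_m(\tau)\,\alpha^i_{\tau/\Lambda}\,\di\tau .
\]
Let $\calQ$ be the set of integrals of $\alpha^1_{\tau_1}\cdots\alpha^N_{\tau_N}$ against measures on $[-1,1]^N$ of total variation at most $1$. It contains the identity. All these operators act on $A$ and commute with left translations, so they act on $B$. The set $\calQ$ is equibounded on $A$, and hence on $B=B\otimes_AA$. The operator $S$ has three properties.

\begin{itemize}
\item[(S1)] $1-S=c_m\Lambda^{-m}\sum_iQ_i\,\xi_i^m$, with $Q_i\in\calQ$ and a constant $c_m$.
\item[(S2)] For $\Lambda$ above a fixed threshold, $(Sb)\cdot f=b\cdot a_{m,\Lambda}$. The functions $a_{m,\Lambda}\in A$ have support in a fixed compact set, and $\|a_{m,\Lambda}\|_{C^\ell}\leq c_{\ell,m}\Lambda^{\ell+N}$.
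\item[(S3)] There is a constant $L$ such that $S$ maps $B_{C^\rho}$ into $B_{C^{\rho+L/\Lambda}}$ whenever $\rho+L/\Lambda\leq1$.
\end{itemize}
Property (S1) follows from $1-S=\sum_iS^1\cdots S^{i-1}(1-S^i)$ and Taylor's formula.

For (S2), let $\phi_\tau$, $\tau\in\R^N$, be the composite of the flows. Then $\phi_\tau(h)=h\,\phi_\tau(1_{s(h)})$, and $(y,\tau)\mapsto\phi_\tau(1_y)$ is a submersion near $\supp f\times\{0\}$. We define $\check a_{m,\Lambda}\,\lambda^y$ as the pushforward of $f(y)\Lambda^N\prod_i\psi_m(\Lambda\tau_i)\,\di\tau$ along this submersion.

For (S3), choose $L$ such that $\phi_\tau^{-1}$ moves the points of $C^1$ by at most $L/\Lambda$ if all $|\tau_i|\leq1/\Lambda$. Suppose that $\Phi$ vanishes near $C^{\rho+L/\Lambda}$. The union of the sets $\phi_\tau(\supp\Phi)$ over these $\tau$ is closed and misses $C^\rho$. Choose $\Psi$ equal to $1$ on this union and vanishing near $C^\rho$. Then $\Phi\,(\id\otimes S)=\Phi\,(\id\otimes S)\,\Psi$ on $A\bullet A$, hence on $B\otimes_XB$. This gives (S3).

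\emph{Step 2: Parameters.} Put $\Lambda_n=2^{(3/2)^n}$. We choose a nondecreasing sequence of positive integers $k_n\to\infty$ with $k_{n+1}\leq k_n+1$, and put $m_n=90k_n$. Let $S_n$ and $a_n$ be the operator and the function belonging to $(m_n,\Lambda_n)$. We consider only indices above a fixed large number. If $k_n$ grows slowly enough, then
\begin{equation}
\label{eq:slow}
 6N\,3^{m_n}c_{m_n}\leq\Lambda_n,
\end{equation}
and the following two sets are bounded:
\begin{align*}
 T_1&=T\cup\{\Lambda_n^{-1}\xi_i^\beta b\mid b\in T,\ \beta\leq m_n\}\subset B,\\
 A_1&=\{\Lambda_n^{-1}\Lambda_j^{-\beta-k_j}\,\xi_i^\beta a_j\mid j\leq n,\ \beta\leq m_n\}\subset A.
\end{align*}
For $T_1$ this follows from Lemma~\ref{lem:bounded}(i). For $A_1$, note that (S2) gives
\[
 \|\xi_i^\beta a_j\|_{C^\ell}\leq c_{\ell,\beta,m_j}\Lambda_j^{\ell+\beta+N}.
\]
We can arrange that $c_{\ell,\beta,m}\leq\Lambda_n$ for all $\ell,\beta,m\leq m_n$. For fixed $\ell$, the factor $\Lambda_j^{\ell+N-k_j}$ is bounded in $j$. So $A_1$ is bounded in every $C^\ell$-norm.

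\emph{Step 3: A gauge.} Choose a bounded set $D_0\supset T_1$ such that the elements $\kappa(u\otimes\check a)$, $a\in A_1$, lift to $\hull{D_0\otimes D_0}\subset B\otimes B$. By \eqref{eq:kernel}, for every $a\in A_1$ there are $v_i,v_i'\in D_0$ and scalars with $\sum|\mu_i|\leq1$ such that
\begin{equation}
\label{eq:nuclear}
 u\,(b\cdot a)=\sum_i\mu_i\,I(bv_i')\,v_i\qquad\text{for all }b\in B.
\end{equation}
Let $Y_0$ be the set of all $Q(d)$, where $Q\in\calQ$ and $d$ is a product of one, two, or three elements of $D_0$. The set $I\bigl((Y_0\cup Y_0Y_0)D_0\bigr)$ is bounded in $\calO_X$. Divide it by a constant $\Gamma$ so that its elements have supremum at most $1/2$. The $\ell$-th derivatives of a product of $n$ such elements are $O(n^\ell2^{-n})$. So the set of all finite products, including $1$, is bounded in $C^\infty(X)$. Its hull $E$ satisfies $1\in E$ and $EE\subset E$. Put
\[
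 D=\hull{ED_0},\qquad Y=\hull{EY_0}\supset D,
\]
and write $|b|\leq\eta$ if $I(bD_0)\subset\eta E$. Since all operations are $C^\infty(X)$-linear,
\begin{equation}
\label{eq:Gamma}
 |b|\leq\Gamma\qquad\text{for }b\in Y\cup YY .
\end{equation}
Let $w\in B_{C^\rho}$ with $\rho+L/\Lambda_j\leq1$. By (S2), (S3), and Lemma~\ref{lem:support}, we have $\xi_i^\beta S_jw=u\,(w\cdot\xi_i^\beta a_j)$. So \eqref{eq:nuclear} gives the basic estimate
\begin{equation}
\label{eq:gain}
 |w|\leq\eta\quad\Longrightarrow\quad\xi_i^\beta S_jw\in\eta\,\Lambda_n\Lambda_j^{\beta+k_j}D\qquad(j\leq n,\ \beta\leq m_n).
\end{equation}

\emph{Step 4: The iteration.} Let $n_0$ be large. Choose $0<\epsilon\leq1$ with $\epsilon\Gamma\leq\Lambda_{n_0}^{-10k_{n_0}}$, and let $e\in\epsilon T$. Starting from $z_{n_0}=0$, define
\[
 R_n=e-z_n+ez_n,\qquad w_n=(1+z_n)R_n,\qquad z_{n+1}=z_n+S_nw_n .
\]
Since $(1-e)(1+z_n)=1-R_n$, we have
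\begin{equation}
\label{eq:newton}
 R_{n+1}=R_n^2+(1-e)(1-S_n)w_n .
\end{equation}
By (S3), the elements $z_n,R_n,w_n$ lie in $B_{C^\rho}$ for $\rho=\sum_{n_0\leq j<n}L/\Lambda_j$. The full sum is less than $1$, so \eqref{eq:gain} applies throughout. We prove by induction that
\begin{equation}
\label{eq:induction}
 |R_n|\leq\Lambda_n^{-10k_n},\qquad|w_j|\leq\Lambda_j^{-k_j-2}\quad(n_0\leq j<n).
\end{equation}
For $n=n_0$ this follows from \eqref{eq:Gamma}. Assume it for $n$. By \eqref{eq:gain} we have $S_jw_j\in\Lambda_j^{-1}D$, so $z_n\in D$. By \eqref{eq:gain} and the definition of $T_1$,
\[
 \xi_i^\beta z_n,\ \xi_i^\beta e\in\Lambda_n\Lambda_{n-1}^\beta D\qquad(\beta\leq m_n).
\]
Both $R_n$ and $w_n=e-z_n+2ez_n-z_n^2+ez_n^2$ are polynomials in $e$ and $z_n$ of degree at most $3$, without constant term, whose coefficients have absolute sum at most $6$. The Leibniz rule, (S1), and \eqref{eq:slow} give
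\[
 (1-S_n)R_n,\ (1-S_n)w_n\in\Lambda_n^{4-m_n}\Lambda_{n-1}^{m_n}\,Y=\Lambda_n^{4-30k_n}\,Y .
\]
By \eqref{eq:gain} we also have $S_nR_n\in\Lambda_n^{1-9k_n}D$. Therefore
\begin{equation}
\label{eq:Rsmall}
 R_n\in2\Lambda_n^{1-9k_n}\,Y .
\end{equation}
Now \eqref{eq:Gamma} and \eqref{eq:newton} yield
\begin{align*}
 |w_n|&\leq4\Gamma\Lambda_n^{1-9k_n}\leq\Lambda_n^{-k_n-2},\\
 |R_{n+1}|&\leq4\Gamma\Lambda_n^{2-18k_n}+2\Gamma\Lambda_n^{4-30k_n}\leq\Lambda_n^{-15(k_n+1)}\leq\Lambda_{n+1}^{-10k_{n+1}},
\end{align*}
provided that $n_0$ is large enough. The required size of $n_0$ does not depend on $e$. This proves \eqref{eq:induction}.

The sequence $z_n$ converges in the norm of $D$ to some $z\in D$. By \eqref{eq:Rsmall}, $R_n$ Mackey converges to $0$. Hence $e-z+ez=0$.
\end{proof}

\subsection{Proof of existence of points}

In this subsection $B$ is complex. For a real tensor bimodule, the results apply to its complexification. Let $\tilde B=B\oplus\C$ be the unitalization. We denote the set of characters of $B$ by $P$ and write $b(p)$ for $p(b)$.

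\begin{Proposition}
\label{prop:gelfand}
\textup{(i)} For every bounded set $T\subset B$, we have $\sup\{|b(p)|\mid b\in T,\ p\in P\}<\infty$.

\textup{(ii)} Every proper ideal of $\tilde B$ is annihilated by a unital homomorphism $\tilde B\to\C$.
\end{Proposition}
\begin{proof}
(i) We may assume that $T$ is a disk. By Proposition~\ref{prop:Q}, no character takes the value $1$ on $\epsilon T$. So all characters are bounded by $1/\epsilon$ on $T$.

(ii) By Proposition~\ref{prop:Q}, for every bounded set $T\subset\tilde B$ and all small $\epsilon$, the elements of $1+\epsilon T$ are invertible, and their inverses form a bounded set. Let $\mathfrak m$ be a maximal ideal. If a sequence in $\mathfrak m$ Mackey converged to an element outside $\mathfrak m$, then another sequence in $\mathfrak m$ would Mackey converge to $1$, and $\mathfrak m$ would contain a unit. So $\mathfrak m$ is closed, and $\tilde B/\mathfrak m$ is a complete bornological field.

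Suppose that this field has an element $v\notin\C$. The resolvent $R(\mu)=(v-\mu)^{-1}$ is bounded near every point of the Riemann sphere, by the first sentence applied to lifts of $R(\mu)$ and of $v$. So it takes values in one bounded set $D$. By the resolvent identity, it is holomorphic with values in the Banach space spanned by $\hull{D\cup D^2\cup D^3}$. By Liouville's theorem it is constant, which is absurd. Hence $\tilde B/\mathfrak m=\C$.
\end{proof}

Every character $p$ determines points $l(p)\in X$ and $r(p)\in H_0$ by
\[
 (fb)(p)=f(l(p))\,b(p),\qquad(b\cdot f')(p)=f'(r(p))\,b(p).
\]
Since characters are bounded, $P_x=l^{-1}(x)$ is the set of characters of $B_x$.

\begin{Corollary}
\label{cor:fibers}
Every $P_x$ is nonempty. Each $p\in P_x$ determines an isomorphism of tensor bimodules $B_x\cong\Cc(t^{-1}(r(p)))$ that takes $p$ to the evaluation at the unit.
\end{Corollary}
\begin{proof}
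Since $I$ is surjective, $B_x\neq0$. By Lemma~\ref{lem:support}, there are $u,b\in B_x$ with $ub=b\neq0$. Then $1-u$ generates a proper ideal of the unitalization of $B_x$. Proposition~\ref{prop:gelfand}(ii) gives a character with $u(p)=1$. A character is a section over the point, so Proposition~\ref{prop:trivial} applies.
\end{proof}

Thus $P_x$ is a manifold with a measure and a free and transitive right $H$-action, and $B_x=\Cc(P_x)$ with the operations of Example~\ref{ex:geometric}. The action is characterized by \eqref{eq:division}, so it does not depend on the choice of $p$. We define the \textdef{division map} $\delta$ by $\delta(p,pg)=g$.

We give $P$ the topology of pointwise convergence. The maps $l$ and $r$ are continuous. By Proposition~\ref{prop:gelfand}(i), the space $P\cup\{0\}$ is compact. Moreover, every element of $B\otimes B$ is a uniformly convergent series $\sum\mu_iv_i(p)v_i'(p')$, so it is a continuous function on $P\times P$. By \eqref{eq:division}, the division map is continuous.

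\subsection{Proof of existence of local sections}

\begin{Proposition}
\label{prop:sections}
Assume either that $\K=\R$ and all characters of $B$ are real, or that $\K=\C$ and $H$ is \'etale. Then $B$ has a section near every point $x_0\in X$.
\end{Proposition}
\begin{proof}
In both cases, $B_x$ is the space of $\K$-valued test functions on $P_x$, and $B\to B_x$ is surjective.

\emph{Step 1: A candidate.} Fix $p_0\in P_{x_0}$. Choose $b_0\in B$ whose restriction to $P_{x_0}$ takes values in $[0,1]$, equals $1$ only at $p_0$, and has a nondegenerate maximum there. For every $x$, let $q(x)\in P_x$ be a point at which $|b_0|$ attains its maximum on $P_x$. We will show that $b\mapsto b\circ q$ is a section near $x_0$.

By Lemma~\ref{lem:bounded}(ii), there is a compact set $C$ such that $\delta(p,p')\in C$ whenever $b_0(p)b_0(p')\neq0$. So the set $\{b_0\neq0\}\cap P_x$ has measure at most $M=\sup_y\lambda^y(C)<\infty$, and
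\[
 |I(b_0^n)(x)|\leq M\,|b_0(q(x))|^n .
\]
Letting first $x\to x_0$ and then $n\to\infty$, we obtain $\liminf_{x\to x_0}|b_0(q(x))|\geq1$. Every cluster point of $q(x)$ in the compact space $P\cup\{0\}$ is therefore a point of $P_{x_0}$ at which $|b_0|\geq1$. Hence $q(x)\to p_0$ as $x\to x_0$.

\emph{Step 2: Coordinates and lifts.} Choose a chart $g\colon W\times\R^d\to H_1$ around the unit at $r(p_0)$, with $W\subset H_0$ open, $t(g(y,v))=y$, and $g(y,0)=1_y$. We choose it so small that the $t$-fibers in the chart have a frame $\xi_1,\dots,\xi_d$ of vector fields as in (e). Let $W_0\subset W$ be a compact neighborhood of $r(p_0)$. Let $U$ be an open neighborhood of $x_0$ on which $r(q(x))\in W_0$ and $|b_0(q(x))|\geq1/2$. For $x\in U$ and a function $f$ on $P_x$, put
\[
 f^x(v)=f\bigl(q(x)\,g(r(q(x)),v)\bigr).
\]
Put $c_j=\xi_jb_0\in B$. If $d>0$, then $b_0$ is real valued, and $q(x)$ is a critical point of $b_0$ on $P_x$. Thus
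\begin{equation}
\label{eq:critical}
 c_j(q(x))=0\qquad(x\in U,\ 1\leq j\leq d).
\end{equation}
This is where reality is used. After shrinking $U$, the following statements hold.

\begin{itemize}
\item[(L1)] If $T\subset B$ is bounded, then $\{b^x\mid b\in T,\ x\in U\}$ is bounded in $C^\infty(\R^d)$.
\item[(L2)] For every bounded set $\Sigma\subset\Cc(\R^d)$ there is a bounded set $T\subset B$ with the following property. For all $x\in U$ and $\varphi\in\Sigma$, some $b\in T$ satisfies $b^x=\varphi$ and vanishes on the part of $P_x$ outside the chart.
\item[(L3)] There is an $\eta>0$ such that $c^x(v)=M_x(v)\,v$ for $|v|\leq\eta$ and $x\in U$. Here $M_x(v)$ is an invertible matrix, and each derivative of $M_x^{-1}$ is bounded uniformly in $x$ and $v$.
\item[(L4)] Fix $\varphi_0\in\Cc(\{|v|<\eta\})$ with $\varphi_0(0)=1$. Lifts $w_x\in B$ of $\varphi_0$ as in (L2) can be chosen so that $|w_x(q(x'))|\geq1/2$ for all $x,x'\in U$.
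\end{itemize}
Statement (L1) follows from Proposition~\ref{prop:gelfand}(i), applied to the sets $\xi_JT$.

For (L2), fix $f_0\in\calO_W$ equal to $1$ on $W_0$, and put $a_\varphi(g(y,v))=f_0(y)\varphi(v)$. Lift the bounded set of all $\kappa(b_0\otimes a_\varphi)$, $\varphi\in\Sigma$, to a bounded set of elements $k_\varphi\in B\otimes B$. By \eqref{eq:division}, the element
\[
 b=\frac{(q(x)\otimes\id)(k_\varphi)}{b_0(q(x))}
\]
has the required restriction to $P_x$. These elements form a bounded set by Proposition~\ref{prop:gelfand}(i).

For (L3), put $M_x(v)=\int_0^1Dc^x(\tau v)\,\di\tau$ and use \eqref{eq:critical}. As $x\to x_0$, the matrix $M_x(0)$ tends to an invertible matrix, because $q(x)\to p_0$ and the maximum is nondegenerate. The uniform bounds follow from (L1).

For (L4), use the lifts just constructed. Then $w_x(q(x'))=k_{\varphi_0}(q(x),q(x'))/b_0(q(x))$, which tends to $1$ as $x,x'\to x_0$.

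\emph{Step 3: Tame families.} Fix a smooth curve $\gamma\colon\R\to U$ and a compact interval $\Omega\subset\R$. We write $[Z]$ for the divided difference over a finite set $Z\subset\Omega$. A \emph{family} on $Z$ is a collection $f=(f_\tau)_{\tau\in Z}$ of functions $f_\tau\in\Cc(P_{\gamma(\tau)})$. Consider a set $\mathcal F$ of families whose domains have bounded cardinality. We call $\mathcal F$ \emph{tame} if there are $\epsilon_J>0$ such that, for every bounded set $T\subset B$, the numbers
\[
 \epsilon_J\,[Z']\Bigl(\tau\mapsto\int_{P_{\gamma(\tau)}}(\xi_Jf_\tau)\,b\Bigr)
\]
are bounded. The bound must be uniform over all words $J$, all $b\in T$, all $f\in\mathcal F$, and all nonempty subsets $Z'$ of the domain of $f$. We need three properties.

\begin{itemize}
\item[(T1)] The restrictions of the elements of a bounded subset of $B$ to sets $Z$ of bounded cardinality form a tame set.
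\item[(T2)] Tameness is preserved by sums, and by multiplication with the elements of a bounded subset of $B$.
\item[(T3)] If $\mathcal F$ is tame, then the functions $f_\tau^{\gamma(\tau)}$, $f\in\mathcal F$, form a bounded set in $C^\infty(\R^d)$.
\end{itemize}
Property (T1) follows from Lemma~\ref{lem:bounded}(i), because $I$ is bounded and divided differences of smooth functions are bounded by their derivatives. Property (T2) follows from the same lemma and the Leibniz rule.

For (T3), we test against the lifts of (L2). The measures of the fibers have smooth positive densities in the chart, which depend smoothly on $y\in W_0$. Hence the functions $\epsilon_J(\xi_Jf_\tau)^{\gamma(\tau)}$, for all $J$ together, form a bounded set of distributions on $\R^d$. By the Banach--Steinhaus theorem, on each ball this set is bounded in one Sobolev space $H^{-m}$. Since the $\xi_j$ form a frame, each partial derivative of $f_\tau^{\gamma(\tau)}$ is bounded in $H^{-m}$, with the same $m$ for all derivatives. The Sobolev embedding theorem gives (T3).

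\emph{Step 4: Division.} For a family $f$, put $\bar f(\tau)=f_\tau(q(\gamma(\tau)))$. We claim that for every tame set $\mathcal F$, the divided differences of the functions $\bar f$, $f\in\mathcal F$, are bounded. We use induction on the maximal cardinality $n$ of the domains. For $n=1$ the claim follows from (T3).

Let $f\in\mathcal F$ have a domain $Z$ with $n>1$ elements. Pick $\tau_0\in Z$, and put $x=\gamma(\tau_0)$ and $\nu=\bar f(\tau_0)$. By (T3), (L3), and Hadamard's lemma,
\[
 \varphi_0\,(f_{\tau_0}^x-\nu)=\sum_jc_j^x\,\varphi_j ,
\]
where the $\varphi_j$ lie in a bounded subset of $\Cc(\R^d)$ that does not depend on $f$. Lift $\varphi_j$ to $b_j\in B$ by (L2), and put
\[
 f^\sharp=w_xf-\nu w_x-\sum_jc_jb_j .
\]
By (T1) and (T2), the families $f^\sharp$ form a tame set. By construction, $f^\sharp_{\tau_0}$ vanishes on all of $P_x$. Define a family on $Z\setminus\{\tau_0\}$ by $f'_\tau=f^\sharp_\tau/(\tau-\tau_0)$. Then
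\[
 [Z']\int(\xi_Jf')\,b=[Z'\cup\{\tau_0\}]\int(\xi_Jf^\sharp)\,b ,
\]
so the families $f'$ form a tame set with at most $n-1$ points in each domain. By \eqref{eq:critical},
\[
 \bar f'(\tau)=\bar w_x(\tau)\;\frac{\bar f(\tau)-\bar f(\tau_0)}{\tau-\tau_0}.
\]
By induction, the divided differences of $\bar f'$ and of $\bar w_x$ on $Z\setminus\{\tau_0\}$ are bounded. By (L4), $|\bar w_x|\geq1/2$. The Leibniz rule for divided differences now bounds those of the quotient $\bar f'/\bar w_x$. The one of highest order is $[Z]\bar f$. Proper subsets of $Z$ are covered by the induction hypothesis, so the claim follows.

By (T1) and the claim, for every $b\in B$ the function $b\circ q\circ\gamma$ has locally bounded divided differences of each order. So it is smooth \cite[12.4]{KrM}. Boman's theorem \cite{Bo} states that a function which is smooth along all smooth curves is smooth. Hence $\chi(b)=b\circ q$ lies in $C^\infty(U)$. Since the characters $q(x)$ are bounded, the closed graph theorem shows that $\chi$ is bounded on every completant bounded disk. It is multiplicative and $C^\infty(X)$-linear, and $\chi(b_0)$ has no zeros.
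\end{proof}

\subsection{Proof of duality}

Let $B$ be real. Complex conjugation $p\mapsto\bar p$ is a continuous involution of $P$ that preserves $l$ and $r$. By \eqref{eq:division}, it commutes with the action of $H$. So $\sigma(p)=\delta(p,\bar p)$ lies in the isotropy group at $r(p)$, depends continuously on $p$, and satisfies
\begin{equation}
\label{eq:sigma}
 \sigma(p)^2=1,\qquad\sigma(pg)=g^{-1}\sigma(p)\,g .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Example~\ref{ex:geometric} shows that (i) implies (ii).

Suppose that some $p\in P_x$ is not real. By \eqref{eq:sigma}, conjugation is then a smooth involution of $P_x$ without fixed points. The real fiber $B_x$ consists of the complex test functions on $P_x$ that satisfy $b(\bar p)=\overline{b(p)}$. So it contains a nonzero function $b$ with purely imaginary values, and $I(b^2)<0$. Hence (ii) implies (iii).

Propositions~\ref{prop:sections} and \ref{prop:descent} show that (iii) implies (i). The last statement follows from Proposition~\ref{prop:2cells}.
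\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If no isotropy group has an element of order two, then $\sigma=1$ by \eqref{eq:sigma}, and Theorem~\ref{thm:A} applies. A Lie groupoid with discrete isotropy groups is Morita equivalent to an \'etale groupoid, namely its restriction to a complete transversal \cite[Theorem~1]{CM}. For such $H$, every complex tensor bimodule is therefore geometric by Propositions~\ref{prop:sections} and \ref{prop:descent}. The converse implications in (i) and (ii) are Example~\ref{ex:real} and Proposition~\ref{prop:complex} below. Statement (iii) follows from Corollary~\ref{cor:fibers} and Proposition~\ref{prop:descent}.
\end{proof}

\subsection{Proof of reconstruction}
\label{sec:twist}

Let $F$ be the functor of a real tensor bimodule, and let $\varsigma$ be a monoidal automorphism of $F$ with $\varsigma^2=1$. Let $F=F^+\oplus F^-$ be the decomposition into eigenspaces. The \textdef{twist}
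\[
 F^\varsigma=F^+\oplus iF^-\subset F\otimes\C
\]
is again the functor of a real tensor bimodule. As a functor it is isomorphic to $F$, but the monoidal constraint on $F^-\bullet F^-$ has changed sign. We will show that every invertible tensor bimodule has a positive twist.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
One direction is Theorem~\ref{thm:AB}. For the other, let $B$ be an invertible real tensor bimodule, with inverse $B'$.

\emph{Step 1: $\sigma(p)$ depends only on $r(p)$.} Let $p\in P_x$ and $p'\in P_{x'}$ with $r(p)=r(p')=y$. Corollary~\ref{cor:fibers} gives complex monoidal isomorphisms $\omega_xF\cong\omega_y\cong\omega_{x'}F$ whose composite takes $p$ to $p'$. Since $F$ is an equivalence, the composite is induced by a monoidal isomorphism $\omega_x\cong\omega_{x'}$. By Proposition~\ref{prop:2cells}, this is the translation by an arrow of $G$, so it is defined over $\R$. Hence it also takes $\bar p$ to $\bar p'$. Since it preserves $\delta$, we get $\sigma(p)=\sigma(p')$.

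\emph{Step 2: $r$ is surjective and $\sigma$ is continuous on $H_0$.} Fix $y_0\in H_0$. We use the bimodule isomorphism $B'\otimes_{A(G)}B\cong A$. The elementary tensors span a dense subspace, so there are $b'\in B'$ and $b\in B$ with $(b'\otimes b)(1_{y_0})\neq0$. The functionals $\phi_y(c)=(b'\otimes c)(1_y)$ satisfy
\[
 \phi_y(c\cdot f)=f(y)\,\phi_y(c)\qquad(c\in B,\ f\in C^\infty(H_0)),
\]
and $\phi_y(b)\neq0$ for $y$ near $y_0$. Choose $u\in B$ with $ub=b$. In the unitalization of $B\otimes\C$, let $\mathfrak a_y$ be the ideal generated by $1-u$ and all $c\cdot f$ with $f(y)=0$. Then $\phi_y(b\,\mathfrak a_y)=0$, so $\mathfrak a_y$ is proper for $y$ near $y_0$. Proposition~\ref{prop:gelfand}(ii) gives a character $p$ with $u(p)=1$ and $r(p)=y$.

So $r$ maps the compact set $\{p\in P\mid u(p)=1\}$ onto a neighborhood of $y_0$. A continuous surjection of compact Hausdorff spaces is a topological quotient map. Hence $\sigma$ descends to a continuous map $\sigma\colon H_0\to H_1$. By \eqref{eq:sigma}, it satisfies $\sigma(t(g))\,g=g\,\sigma(s(g))$. In particular, $\sigma(y)$ is central in the isotropy group $H_y$.

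\emph{Step 3: $\sigma$ is smooth.} It takes values in the fixed point set $N\subset H_1$ of the inversion, which is a submanifold on which $s=t$. Let $v$ be tangent to $N$ at $\sigma(y)$, with $\di t(v)=0$. Then also $\di s(v)=0$, so $v$ is tangent to $H_y$. Since $\sigma(y)$ is a central involution, the differential of the inversion of $H_y$ at $\sigma(y)$ is $-1$. As $v$ is fixed by this differential, $v=0$. So $t|_N$ is an immersion at $\sigma(y)$. It has the continuous section $\sigma$, so it is a local diffeomorphism at $\sigma(y)$ with local inverse $\sigma$.

\emph{Step 4: Untwisting.} The diffeomorphism $h\mapsto h\,\sigma(s(h))$ is an automorphism of the identity bibundle of $H$. It induces a monoidal automorphism $\varsigma$ of $F$ with $\varsigma^2=1$. On $B$ it acts by
\[
 (\varsigma b)(p)=b(p\,\sigma(p))=b(\bar p)=\overline{b(p)} .
\]
So all elements of $B^+\oplus iB^-$ are real valued on $P$, and $F^\varsigma$ is positive.

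The functor $F^\varsigma$ is still an equivalence. Let $\Psi$ be its monoidal inverse. For every $y\in H_0$, Step~2 gives a point $p\in P$ with $r(p)=y$, which is a real character of the twist. By Proposition~\ref{prop:trivial}, $\omega_{l(p)}F^\varsigma\cong\omega_y$ over $\R$, and therefore $\omega_y\Psi\cong\omega_{l(p)}$. So $\Psi$ is positive as well. By Theorem~\ref{thm:A}, the functors $F^\varsigma$ and $\Psi$ come from bibundles that are inverse to each other.
\end{proof}

\section{Examples and applications}
\label{sec:examples}

\subsection{Involutions}

\begin{Example}[Positivity is necessary]
\label{ex:real}
Let $\sigma\in H_y$ have order two. Left translation by $\sigma$ on $t^{-1}(y)$ defines a monoidal automorphism $\varsigma$ of the real fiber functor $\omega_y$. The bimodule of the twist $\omega_y^\varsigma$ is
\[
 B=\{b\in\Cc(t^{-1}(y),\C)\mid b(\sigma h)=\overline{b(h)}\}.
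\]
It contains nonzero functions with purely imaginary values. So it is not positive, and hence not geometric. For $H=\mathbb Z_2$, the algebra $B$ is $\C$ regarded as a real algebra.
\end{Example}

\subsection{Imaginary gluing}

Over $\C$, we can glue two trivial bundles over half-lines by a formal gauge transformation that points in an imaginary direction.

\begin{Proposition}
\label{prop:complex}
If an isotropy group $H_y$ has positive dimension, then there is a complex tensor bimodule from the manifold $\R$ to $H$ that is not geometric.
\end{Proposition}
\begin{proof}
For $W\in\cBorn$, the space $\calO_\R\otimes W$ consists of the compactly supported smooth functions from $\R$ to the Banach spaces spanned by bounded completant disks of $W$ \cite[Section~3]{Me04}. For a bounded operator $\zeta$ on $W$, let $L(W,\zeta)$ be the space of pairs of such functions, $w_+$ on $[0,\infty)$ and $w_-$ on $(-\infty,0]$, whose Taylor series at $0$ satisfy
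\begin{equation}
\label{eq:glue}
 \hat w_+=e^{ix\zeta}\,\hat w_- .
\end{equation}
Then $L(W,0)=\calO_\R\otimes W$. The pointwise tensor product gives maps
\begin{equation}
\label{eq:Lproduct}
 L(W,\zeta)\otimes_{\calO_\R}L(W',\zeta')\longrightarrow L(W\otimes W',\ \zeta\otimes1+1\otimes\zeta'),
\end{equation}
which are associative and symmetric. They are isomorphisms when $\zeta$ and $\zeta'$ vanish.

Now let $\zeta\neq0$ be an element of the Lie algebra of $H_y$. It acts on $Z=t^{-1}(y)$ as a vector field without zeros that commutes with the right $H$-action. So it acts naturally on $\omega_yV$, as a derivation for tensor products. We put $F(V)=L(\omega_yV,\zeta)$ and show that this is the functor of a tensor bimodule.

By Borel's lemma and the Fourier transform, there are Schwartz functions $\psi_\pm$ with $\int\tau^n\psi_\pm(\tau)\,\di\tau=(\pm i)^n$ for all $n\geq0$. Let $f\in\calO_\R$ equal $1$ near $0$. The formula
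\[
 (U_\pm b)(x,z)=\int\psi_\pm(\tau)\,f(x\tau)\,b\bigl(x,\exp(x\tau\zeta)z\bigr)\,\di\tau
\]
defines bounded bimodule endomorphisms of $\Cc(\R\times Z)$. They induce natural endomorphisms of $\calO_\R\otimes\omega_yV$, which act pointwise in $x$ and have the Taylor series $e^{\pm ix\zeta}$ at $0$. The matrix
\[
 U=\begin{pmatrix}1&U_+\\0&1\end{pmatrix}
   \begin{pmatrix}1&0\\-U_-&1\end{pmatrix}
   \begin{pmatrix}1&U_+\\0&1\end{pmatrix}
   \begin{pmatrix}0&-1\\1&0\end{pmatrix}
\]
is invertible and has the Taylor series $\mathrm{diag}(e^{ix\zeta},e^{-ix\zeta})$. For $W=\omega_yV$, the map $(w_+,w_-)\mapsto(Uw_+,w_-)$ is therefore a natural isomorphism
\[
 L(W\oplus W,0)\cong L(W\oplus W,\zeta\oplus-\zeta)=L(W,\zeta)\oplus L(W,-\zeta).
\]
So $F$ is a direct summand of a functor given by a smooth bimodule, and hence is itself given by the smooth bimodule $B=F(A)$. Using $U$ on each factor and $U\otimes U$ on the product, we see that the map \eqref{eq:Lproduct} for $F$ is a direct summand of a map \eqref{eq:Lproduct} with vanishing operators. So it is an isomorphism. Since $\zeta$ acts by zero on the unit object, $B$ is a tensor bimodule.

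The elements of $B$ are pairs $(b_+,b_-)$ of functions on the two halves of $\R\times Z$, and they are multiplied pointwise. Suppose that $B$ is geometric. Then for every $b\in B$ there is a $b^*\in B$ with $b^*(p)=\overline{b(p)}$ for all characters $p$. Point evaluations are characters, so $(\bar b_+,\bar b_-)\in B$. The first order term of \eqref{eq:glue} is
\[
 \partial_xb_+(0)-\partial_xb_-(0)=i\,\zeta b_-(0).
\]
This can hold for both $b$ and $\bar b$ only if $\zeta b_-(0)=0$. But $B$ contains the pair $(U_+b,b)$ for every $b\in\Cc(\R\times Z)$, so $b_-(0)$ is an arbitrary test function on $Z$. This is a contradiction.
\end{proof}

\subsection{Lie groups and foliations}

\begin{Corollary}
\label{cor:complex}
\textup{(i)} Two Lie groups are isomorphic if and only if there is an invertible complex tensor bimodule between them.

\textup{(ii)} Two Lie groupoids with discrete isotropy groups are Morita equivalent if and only if there is an invertible complex tensor bimodule between them.
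\end{Corollary}
\begin{proof}
By Theorem~\ref{thm:C}, such a bimodule and its inverse are geometric. Now apply Proposition~\ref{prop:2cells}, and note that Morita equivalent Lie groups are isomorphic.
\end{proof}

\begin{Example}[Noncommutative tori]
The groupoid $\mathbb Z\ltimes S^1$ of an irrational rotation has trivial isotropy. Over either field, the tensor bimodules from a Lie groupoid $G$ to the bornological noncommutative torus are therefore exactly the maps from the stack of $G$ to the irrational torus $S^1/\mathbb Z$.
\end{Example}

\begin{Remark}
Two questions remain open. We do not know whether Theorem~\ref{thm:B} holds over $\C$ beyond the cases of Corollary~\ref{cor:complex}. We have also not treated groupoids with a non-Hausdorff space of arrows, for which the product on $B$ is not available.
\end{Remark}

\end{document}
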